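\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ha}{H}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sN}{\mathscr{N}}
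\newcommand{\tn}{\widetilde{\nabla}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Atiyah and Todd classes arising from singular foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define the Atiyah class of an arbitrary involutive submodule of the sections of a Lie algebroid by an explicit cocycle that involves no resolution. We prove that it is canonically identified with the Atiyah class attached to any DG manifold resolving the submodule. In the presence of a geometric resolution the same holds for the Todd class, and an example shows that this hypothesis cannot be dropped. This removes the constant rank assumption from theorems of Chen--Xiang--Xu and Liao. The Atiyah class of a singular foliation vanishes if and only if the foliation is regular and its Molino class is zero. For a singular holomorphic foliation, the Todd class refines that of the normal sheaf.
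\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Atiyah class~\cite{Atiyah} of a holomorphic vector bundle obstructs holomorphic connections, and the Molino class~\cite{Molino} of a regular foliation obstructs projectable transverse connections. Chen, Sti\'enon and Xu~\cite{CSX} unified the two in the theory of Lie pairs. Mehta, Sti\'enon and Xu~\cite{MSX} attached Atiyah and Todd classes to DG manifolds and DG Lie algebroids, and these enter the Duflo--Kontsevich theorem of~\cite{LSX}. Chen, Xiang and Xu~\cite{CXX} proved that, for an integrable subbundle $F\subset T_\K M$, the classes of the DG manifold $F[1]$ are those of the Lie pair $(T_\K M,F)$. Liao~\cite{Liao} extended this to all Lie pairs $(L,A)$, using the pullback DG Lie algebroid of~\cite{SVX}; see~\cite{BSSX} for the associated $L_\infty[1]$ algebras. Xiang~\cite{Xiang} treated regular Lie algebroids. Batakidis and Lavau~\cite{BL} treated homotopy modules of Lie pairs, as a first step towards an Atiyah--Molino class for singular foliations and singular subalgebroids. All these comparison theorems assume constant rank.

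Let $L$ be a Lie algebroid over $\K=\R$ or $\C$ with connected base $M$, and let $R=C^\infty(M,\K)$. By a \emph{pair} $(L,\cA)$ we mean any $R$-submodule $\cA\subset\Gamma(L)$ closed under the bracket. Its \emph{Bott module} is $\cB=\Gamma(L)/\cA$, with the action $a\cdot\bar u=\overline{[a,u]}$. It is in general not projective. A \emph{singular foliation} is the case in which $L=T_\K M$ and $\cA$ consists of the global sections of a locally finitely generated involutive subsheaf. A \emph{geometric resolution} of $\cA$ is a resolution, of any length, by finitely generated projective $R$-modules.

The role of $F[1]$ is played by a \emph{model} $\cM$ of the pair, that is, a universal Lie $\infty$-algebroid of $\cA$ in the sense of~\cite{LLS,LL}. Models always exist if infinite rank is allowed. A model carries a pullback DG Lie algebroid $\cL$, which is its tangent bundle when $L=T_\K M$.

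Our purpose is to extend the comparison theorem to all pairs. We begin in Section~\ref{Sec:cohomology} with the space $\fT^n_m(\cL)$ of $(n,m)$-tensors. Let $\HH^\bullet(\cA,\TT^n_m\cB)$ be the cohomology of a model with coefficients in the $(n,m)$-tensors of a resolution of $\cB$ (see Section~\ref{Sec:resolutions}).

\begin{Thm}\label{Thm1}
Let $(L,\cA)$ be any pair.
\begin{enumerate}
\item Up to canonical isomorphism, $\HH^\bullet(\cA,\TT^n_m\cB)$ depends only on the pair. For every model there are canonical isomorphisms
\[
\Phi^n_m:\ \Ha^\bullet(\fT^n_m(\cL))\xrightarrow{\ \cong\ }\HH^\bullet(\cA,\TT^n_m\cB),
\]
compatible with tensor products.
\item For $n=0,1$, the group $\HH^1(\cA,\TT^n_m\cB)$ is canonically the space of solutions of Equations~\eqref{C0}--\eqref{C3} modulo coboundaries. These equations involve only $L$ and $\cA$.
\end{enumerate}
\end{Thm}

The second statement lets us define the Atiyah class of the pair directly. Given an $L$-connection $\nabla$ on $L$, put, for $a\in\cA$ and $u,v\in\Gamma(L)$,
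\begin{equation}\label{paircocycle}
\begin{gathered}
\gamma^\nabla(a)(u,v)=\overline{[a,\nabla_uv]-\nabla_{[a,u]}v-\nabla_u[a,v]},\\
\sigma^\nabla_1(a)(v)=\overline{\nabla_av-[a,v]},\qquad \sigma^\nabla_2(a)(u)=\overline{\nabla_ua}.
\end{gathered}
\end{equation}
This triple represents a class $\alpha_\cB\in\HH^1(\cA,\TT^1_2\cB)$. The supertraces of its powers, when defined, give scalar Atiyah classes $c_k(\cB)$ and a Todd class $\Td_\cB$. Our main theorem is proved in Section~\ref{Sec:classes}.

\begin{Thm}\label{Thm2}
Under the isomorphisms of Theorem~\ref{Thm1}:
\begin{enumerate}
\item For every pair and every model, the Atiyah class $\alpha_\cL$ corresponds to $\alpha_\cB$.
\item If $\cA$ has a geometric resolution, then it has a finite-dimensional model. For every such model, $c_k(\cL)$ corresponds to $c_k(\cB)$ for all $k\geq1$.
\item For every such model, $\Td_\cL$ corresponds to $\Td_\cB$.
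\end{enumerate}
\end{Thm}

For a subbundle $A\subset L$ and the model $A[1]$, these are the theorems of~\cite{CXX,Liao}. The next result gives the geometric meaning of the Atiyah class. It also shows that the last two statements do not extend to all singular foliations.

\begin{Thm}\label{Thm3}
\begin{enumerate}
\item The Atiyah class of a singular foliation vanishes if and only if the foliation is regular and its Molino class vanishes. Moreover, if $A$ is any Lie algebroid over $M$ such that the Atiyah class of the DG manifold $A[1]$ vanishes, then $A$ is regular.
\item There is a singular foliation $\cF$ on $S^1\times\R^2$, regular on a dense open set $U$, such that no class in $\HH^1(\cF,\TT^0_1\cB)$ restricts on $U$ to the degree one part of the Todd class of $\cF|_U$.
\end{enumerate}
\end{Thm}

As an application, let $X$ be a compact connected complex manifold, $\sF\subset\Theta_X$ a coherent involutive subsheaf, and $\sN=\Theta_X/\sF$. Let $\cF\subset\Gamma(T_\C X)$ be the singular foliation generated locally by $\sF$ and $T^{0,1}_X$.

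\begin{Thm}\label{Thm4}
The foliation $\cF$ has a finite-dimensional model $\cM$, and there is a morphism $T_X^{0,1}[1]\to\cM$, unique up to homotopy. It pulls the scalar Atiyah classes and the Todd class of $\cM$ back to the Chern character and the Todd class of $\sN$ in $\bigoplus_k\Ha^k(X,\Omega_X^k)$.
\end{Thm}

Several ingredients come from earlier work. Existence and homotopy uniqueness of models are due to Laurent-Gengoux, Lavau and Strobl~\cite{LLS} and Laurent-Gengoux and Louis~\cite{LL}; we include proofs in the form we need. Lavau~\cite{Lavau} used models to define the modular class of a singular foliation, and Zeng~\cite{Zeng} considered characteristic classes of perfect singular foliations. Equations~\eqref{C0}--\eqref{C3} adapt those of infinitesimally multiplicative forms and Spencer operators~\cite{BC,CSS}; for a related obstruction class see~\cite{PSV}. For DG manifolds of positive amplitude, Seol proved invariance of Atiyah and Todd classes under weak equivalences~\cite{Seol2} and, in amplitude $+1$, a vanishing criterion by clean intersections~\cite{Seol1}. Our models have negative amplitude.

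\medskip
\textbf{Notations}:

Unless indicated otherwise, $\Hom$ and $\otimes$ are graded and taken over $R$. We follow the Koszul sign rule. A graded $R$-module is \emph{admissible} if it lies in degrees $\leq0$ and each homogeneous component is a direct sum of finitely generated projective modules. It is \emph{finite} if it is moreover finitely generated.

Let $E$ be admissible and concentrated in negative degrees. For a graded $R$-module $V$, put
\[
\cO[V]=\Hom(SE,V),\qquad \cO=\cO[R].
\]
These are the formal power series on $E$ with coefficients in $V$. For finite $E$, the algebra $\cO$ is the function algebra of an ordinary graded manifold. In general we give $\cO[V]$ the topology of pointwise convergence, with $V$ discrete, so that $V$ generates a dense $\cO$-submodule. All derivations, connections and (multi)linear maps are required to be continuous in each argument. Restriction to $W$ then gives
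\[
\Hom_\cO(\cO[W],\cO[V])=\cO[\Hom(W,V)].
\]
Tensor products are completed: $\cO[W]\otimes_\cO\cO[V]$ means $\cO[W\otimes V]$.

Let $I^p\cO[V]$ consist of the series vanishing on $S^jE$ for $j<p$, and write $I=I^1$. This filtration is complete, and its graded pieces are $\Hom(S^pE,V)$. Passing to the quotient $V=\cO[V]/I\cO[V]$ is called \emph{reduction}. We often use that $\Hom(W,-)$ preserves quasi-isomorphisms when $W$ is a bounded above complex of projective modules.

\section{Cohomology of DG manifolds out of involutive submodules}\label{Sec:cohomology}

In this section we construct models, compare their tensors with those of the Bott module, and prove Theorem~\ref{Thm1}.

\subsection{Models}
Let $\rho$ be the anchor of $L$. Denote by $\cL$ the module of pairs $(X,v)$, where $X$ is a $\K$-linear derivation of $\cO$, $v\in\cO\otimes\Gamma(L)$, and $X|_R=\rho(v)$. We call $v$ the \emph{$L$-component}. These are the sections of the pullback of $L$ to the graded manifold $E$. The bracket of $(X,\sum\omega_i\otimes u_i)$ and $(X',\sum\omega'_j\otimes u'_j)$ is
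\begin{equation}\label{bracket}
\Bigl([X,X'],\ \sum X(\omega'_j)\otimes u'_j-(-1)^{|X||X'|}\sum X'(\omega_i)\otimes u_i+\sum\omega_i\omega'_j\otimes[u_i,u'_j]\Bigr).
\end{equation}
Contraction with $w\in E$ defines a section $\hat w\in\cL$ with zero $L$-component, and these sections commute. An $L$-connection on $E$ identifies $\cL$ with $\cO[N]$, where $N=E\oplus\Gamma(L)$. The filtration and the reduction do not depend on the connection, and $[I^p\cL,I^q\cL]\subset I^{p+q-1}\cL$.

Let $\cK\subset\cL$ consist of the sections whose $L$-component lies in $\cO[\cA]$. It is a Lie subalgebra, by~\eqref{bracket} and continuity. It contains all sections of negative degree and all degree zero sections in $I\cL$. We have $\cL/\cK=\cO[\cB]$.

A section $s=(Q,\eta)$ of degree one lies in $I\cL$, and $\eta\in\Hom(E^{-1},\Gamma(L))$. The operator $[s,-]$ preserves the filtration. Its reduction $\partial$ is an $R$-linear operator on $N$, equal to $\eta$ on $E^{-1}$. Up to signs, $\partial$ is the class of $s$ in $I\cL/I^2\cL=\Hom(E,N)$. Suppose that $\partial^2=0$, and regard $E=N/\Gamma(L)$ as a quotient complex. By the Leibniz rule, $[s,-]$ then induces on $I^p\cL/I^{p+1}\cL$ the differential of the complex $\Hom(S^pE,N)$.

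A \emph{DG manifold over $(L,\cA)$} is a datum $\cM=(E,s)$, with $s\in\cK$ of degree one and $[s,s]=0$. Then $Q^2=0$, and $(\cL,[s,-])$ is a DG Lie algebroid. We call $\cM$ \emph{finite} if $E$ is finite. We call it a \emph{model} if
\begin{equation}\label{resolution}
\cdots\xrightarrow{\ \partial\ }E^{-2}\xrightarrow{\ \partial\ }E^{-1}\xrightarrow{\ \eta\ }\cA\to0
\end{equation}
is exact, or equivalently if $N\to\cB$ is a quasi-isomorphism.

\begin{proposition}[cf.~\cite{LLS,LL}]\label{existence}
Every admissible resolution~\eqref{resolution} underlies a model. In particular, every pair has a model.
\end{proposition}

\begin{proof}
Choose $s$ of degree one inducing the given $\partial$. Then $s\in\cK$, and $[s,s]\in I^2\cL$ because $\partial^2=0$.

Suppose that $[s,s]\in I^p\cL$ with $p\geq2$. By the Jacobi identity, its leading term is a cocycle in $\Hom(S^pE,N)$. Since $[s,s]\in\cK$, this cocycle is killed by the quasi-isomorphism to $\Hom(S^pE,\cB)$, so it is exact. Hence there is $u\in I^p\cL$ of degree one with $[s,s]+2[s,u]\in I^{p+1}\cL$. The $L$-component of $u$ vanishes for degree reasons, and $[u,u]\in I^{p+1}\cL$. Replace $s$ by $s+u$ and iterate. The process converges by completeness. For the last statement, take a free resolution.
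\end{proof}

A \emph{morphism} $f:\cM'\to\cM$ is an $R$-linear morphism of DG algebras $f^*:\cO\to\cO'$ with $f^*\eta=\eta'$. The underlying algebra morphism amounts to a family of degree zero maps $f_p:S^pE'\to E$, $p\geq1$. Let $\Lambda=\K[t,dt]$ be the polynomial de Rham algebra. A \emph{homotopy} is an $R$-linear morphism of DG algebras $G^*:\cO\to\cO'[R\otimes_\K\Lambda]$ which preserves $I$ and satisfies $G^*\eta=\eta'$. It joins the morphisms obtained by evaluation at $t=0$ and $t=1$.

\begin{proposition}[cf.~\cite{LLS,LL}]\label{lifting}
Let $\cM$ be a model and $\cM'$ any DG manifold over $(L,\cA)$. There exists a morphism $\cM'\to\cM$, and any two are joined by a homotopy.
\end{proposition}

\begin{proof}
Let $Z\subset E$ be the kernel of $\eta$, extended by zero in degrees below $-1$. It is an acyclic complex. By projectivity there is an algebra morphism $f^*$ with $f^*\eta=\eta'$. The defect $\Theta=Q'f^*-f^*Q$ is a derivation along $f^*$. It vanishes on $R$, so it is an element of $I\cO'[E]$.

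Write $\eta=\sum\xi^i\otimes u_i$. By~\eqref{bracket}, the equation $[s,s]=0$ gives
\[
2\sum Q\xi^i\otimes u_i+\sum\xi^i\xi^j\otimes[u_i,u_j]=0.
\]
Compare this with the same equation for $\eta'=\sum f^*\xi^i\otimes u_i$. We get $\sum\Theta(\xi^i)\otimes u_i=0$, that is, $\Theta\in\cO'[Z]$.

Suppose that $\Theta\in I^p\cO'[Z]$. Since $Q'\Theta+\Theta Q=0$, its leading term is a cocycle in the acyclic complex $\Hom(S^pE',Z)$. Adding to $f_p$ a map $g:S^pE'\to Z$ preserves $f^*\eta=\eta'$ and changes the leading term by the coboundary of $g$. So we can achieve $\Theta\in I^{p+1}\cO'[Z]$, and in the limit $\Theta=0$.

Given two morphisms $f^0,f^1$, start from $G_p=(1-t)f^0_p+tf^1_p$. Its defect has coefficients in $Z\otimes_\K J$, where $J\subset\Lambda$ is the kernel of the two evaluations. This complex is acyclic, so the same induction applies. It does not change the endpoints.
\end{proof}

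\subsection{Resolutions of the Bott module}\label{Sec:resolutions}
Let $\cM$ be a DG manifold over $(L,\cA)$. For $e\in E^{-1}$, put $\ell_e=[s,\hat e]$. This is a degree zero section of $\cK$ with $L$-component $\eta(e)$.

The operator $[s,-]$ induces a differential $d_\cB$ on $\cL/\cK=\cO[\cB]$. For $Y\in\cL$ of degree zero,
\begin{equation}\label{Jacobi}
[\hat e,[s,Y]]=[\ell_e,Y]-[s,[\hat e,Y]]\equiv[\ell_e,Y]\pmod\cK.
\end{equation}
Hence $(d_\cB b)(e)=\eta(e)\cdot b$ for $b\in\cB$. Thus $\cO[\cB]$ is the Chevalley--Eilenberg complex of the Bott module. The formula also shows that $d_\cB$ is compatible with pullback by morphisms and by homotopies.

A \emph{DG vector bundle} is a DG $\cO$-module $\cP=\cO[P]$ with $P$ admissible. It is finite if $P$ is. Put
\[
\fT^n_m(\cP)=\Hom_\cO(\cP^{\otimes m},\cP^{\otimes n}).
\]
A \emph{resolution of $\cB$} is a DG vector bundle with a morphism of DG modules $\epsilon:\cP\to\cO[\cB]$ whose reduction $P\to\cB$ is a quasi-isomorphism. When $\cM$ is a model, the projection $\cL\to\cO[\cB]$ is one such resolution. For any model and any resolution, we set
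\[
\HH^\bullet(\cA,\TT^n_m\cB)=\Ha^\bullet(\fT^n_m(\cP)).
\]
The skew-symmetric part of $\HH^\bullet(\cA,\TT^0_k\cB)$ is denoted by $\HH^\bullet(\cA,\wedge^k\cB^\vee)$.

\begin{lemma}\label{comparison}
\begin{enumerate}
\item Let $\cW$ be a DG vector bundle, and let $\phi:\cO[V]\to\cO[V']$ be a morphism of DG modules whose reduction is a quasi-isomorphism. Then $\Hom_\cO(\cW,\phi)$ is a quasi-isomorphism.
\item For two resolutions $\cP,\cP'$ of $\cB$, there is a morphism $\phi:\cP\to\cP'$, unique up to homotopy, such that $\epsilon'\phi$ is homotopic to $\epsilon$. It is a homotopy equivalence.
\item The induced isomorphisms $\Ha^\bullet(\fT^n_m(\cP))\cong\Ha^\bullet(\fT^n_m(\cP'))$ commute with tensor products, compositions and permutations of factors. If $\cP$ and $\cP'$ are finite, they also commute with supertraces.
\end{enumerate}
\end{lemma}

\begin{proof}
On graded pieces, the map in (1) is $\Hom(S^pE\otimes W,V)\to\Hom(S^pE\otimes W,V')$, which is a quasi-isomorphism. The filtrations are complete, so (1) follows.

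Applying (1) to $\cW=\cP$ and $\epsilon'$ gives existence and uniqueness in (2). Exchange $\cP$ and $\cP'$ to get $\psi:\cP'\to\cP$. By uniqueness, $\psi$ is a homotopy inverse of $\phi$.

The isomorphism in (3) is $T\mapsto\phi^{\otimes n}T\psi^{\otimes m}$. It commutes with tensor products and permutations on cochains. It commutes with compositions in cohomology, since $\psi\phi=1+[D,h]$ for some $h$, where $D$ is the differential. Finally, let $T$ be a cocycle with values in $\End\cP$. Then $\str(\phi T\psi)=\str(\psi\phi T)$ differs from $\str T$ by the coboundary $\str([D,hT])$.
\end{proof}

\subsection{Cocycles of degree one}
Let $V$ be $R$ or $\cB$, with its natural action of $\cA$, and put $C_m=\Hom(\Gamma(L)^{\otimes m},V)$. For $a\in\cA$ and $T\in C_m$, set
\[
(\Lie_aT)(u_1,\dots,u_m)=a\cdot T(u_1,\dots,u_m)-\sum_jT(u_1,\dots,[a,u_j],\dots,u_m).
\]
Let $\iota^j_aT$ be obtained by inserting $a$ in the $j$-th slot; the other slots keep their labels. For $g\in R$, let $dg$ be the form $u\mapsto\rho(u)g$. We write $dg\otimes_jT$ for the tensor product with $dg$ placed in the $j$-th slot.

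A \emph{$1$-cocycle} $(\gamma,\sigma)$ consists of a $\K$-linear map $\gamma:\cA\to C_m$ and $R$-linear maps $\sigma_1,\dots,\sigma_m:\cA\to C_{m-1}$, where $\sigma_j(a)$ is a function of the slots other than $j$. They must satisfy, for all $a,b\in\cA$ and $g\in R$,
\begin{align}
\gamma(ga)&=g\gamma(a)+\textstyle\sum_jdg\otimes_j\sigma_j(a),\label{C0}\\
\gamma([a,b])&=\Lie_a\gamma(b)-\Lie_b\gamma(a),\label{C1}\\
\sigma_j([a,b])&=\Lie_a\sigma_j(b)-\iota^j_b\gamma(a),\label{C2}\\
\iota^j_a\sigma_k(b)&=\iota^k_b\sigma_j(a)\qquad(j\neq k).\label{C3}
\end{align}
The \emph{coboundary} of $T\in C_m$ is given by $\gamma(a)=\Lie_aT$ and $\sigma_j(a)=\iota^j_aT$.

We compare these with the complex $\mathcal C_m=\Hom_\cO(\cL^{\otimes m},\cO[V])$ of a DG manifold over the pair. The Lie algebra $\cK$ acts on $\cL$ and on $\cO[V]$. It therefore acts by Lie derivatives $\Lie_Z$ on all $\K$-multilinear maps $\tau$ from $\cL$ to $\cO[V]$, preserving $\mathcal C_m$. The differential of $\mathcal C_m$ is $D=\Lie_s$. The insertion $\iota^j_Z\tau$ carries the Koszul sign for moving $Z$ past $\tau$ and the preceding arguments. Insertions in different slots graded commute, and
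\begin{equation}\label{Cartan}
[\Lie_Z,\Lie_{Z'}]=\Lie_{[Z,Z']},\qquad[\Lie_Z,\iota^j_{Z'}]=\iota^j_{[Z,Z']}.
\end{equation}
The complex $\mathcal C_m=\cO[\Hom(N^{\otimes m},V)]$ vanishes in negative degrees and equals $C_m$ in degree zero. The \emph{symbol} of a degree one element $\tau$ is
\[
\gamma_\tau(e)=\Lie_{\hat e}\tau\in C_m,\qquad\sigma_{\tau,j}(e)=\iota^j_{\hat e}\tau\in C_{m-1}\qquad(e\in E^{-1}).
\]

\begin{proposition}\label{symbol}
Let $\cM$ be a model. The symbol of a degree one cocycle of $\mathcal C_m$ factors through $\eta$. This gives a bijection between such cocycles and $1$-cocycles $(\gamma,\sigma)$, under which coboundaries correspond to coboundaries. The bijection is compatible with morphisms of models.
\end{proposition}

\begin{proof}
We proceed in several steps.
\begin{itemize}
\item \emph{A tensor of positive degree killed by all $\Lie_{\hat w}$ and $\iota^j_{\hat w}$, $w\in E$, is zero.}

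If all the insertions vanish, the tensor depends only on the $L$-components of its arguments, so it lies in $\cO[C_m]$. On this space $\Lie_{\hat w}$ is the partial derivative along $w$. A series with zero partial derivatives is constant, hence has degree zero.

\item \emph{Degree one tensors correspond bijectively to pairs $(\gamma,\sigma)$ defined on $E^{-1}$ and satisfying~\eqref{C0}.}

For $\xi\in\cO^1$, define $d\xi$ by $\iota_Zd\xi=Z(\xi)$. For $T\in C_m$ and $T'\in C_{m-1}$, the nonzero components of the symbols of $\xi T$ and $d\xi\otimes_jT'$ are
\begin{equation}\label{generators}
\begin{aligned}
\xi T&:\quad\gamma(e)=\xi(e)T,\\
d\xi\otimes_jT'&:\quad\gamma(e)=d(\xi(e))\otimes_jT',\qquad\sigma_j(e)=\xi(e)T'.
\end{aligned}
\end{equation}
Expanding in a dual basis of $E^{-1}$, we can realize any $R$-linear $\sigma$ by a convergent sum of tensors of the second kind. A degree one tensor with $\sigma=0$ is a convergent sum of tensors of the first kind, and these realize every $R$-linear $\gamma$. So the symbols are exactly the solutions of~\eqref{C0}. Injectivity follows from the first step.

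\item \emph{If $\tau$ has degree one and $Z\in I\cL$ has degree $-1$, then $\Lie_Z\tau=0$ and $\iota^j_Z\tau=0$.}

Evaluate both tensors on degree zero sections $Y$. Since $[Z,Y]\in I\cL$ and $Z$ preserves $I\cO[V]$, every term lies in the degree zero part of $I\cO[V]$. That part is zero.

\item \emph{The cocycle condition.}

Let $e,e'\in E^{-1}$, $a=\eta(e)$ and $b=\eta(e')$. On degree zero tensors, $\Lie_{\ell_e}$ and $\iota^j_{\ell_e}$ act as $\Lie_a$ and $\iota^j_a$. By~\eqref{Cartan}, for $T$ of degree zero,
\begin{equation}\label{coboundary}
\Lie_{\hat e}DT=\Lie_aT,\qquad\iota^j_{\hat e}DT=\iota^j_aT.
\end{equation}
Let $[e,e']\in E^{-1}$ be the reduction of $[\ell_e,\hat e']$. Reducing the identity $[s,[\ell_e,\hat e']]=[\ell_e,\ell_{e'}]$ gives $\eta[e,e']=[a,b]$.

Now let $\tau$ have degree one and symbol $(\gamma,\sigma)$. Using~\eqref{Cartan}, \eqref{coboundary} and the previous step, we obtain, for $j\neq k$ and $w\in E^{-2}$,
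\begin{align*}
\Lie_{\hat e'}\Lie_{\hat e}D\tau&=\Lie_a\gamma(e')-\gamma([e,e'])-\Lie_b\gamma(e),\\
\iota^j_{\hat e'}\Lie_{\hat e}D\tau&=\Lie_a\sigma_j(e')-\sigma_j([e,e'])-\iota^j_b\gamma(e),\\
\iota^k_{\hat e'}\iota^j_{\hat e}D\tau&=\iota^j_a\sigma_k(e')-\iota^k_b\sigma_j(e),\\
\Lie_{\hat w}D\tau&=-\gamma(\partial w),\qquad\iota^j_{\hat w}D\tau=-\sigma_j(\partial w).
\end{align*}
The operators $\Lie_{\hat e}$ and $\iota^j_{\hat e'}$ anticommute. Applying the first step twice, we see that $D\tau=0$ if and only if all these expressions vanish.

By exactness of~\eqref{resolution}, the vanishing of the last line means that $(\gamma,\sigma)$ descends to $\cA$. The first three lines then become~\eqref{C1}--\eqref{C3}. Equation~\eqref{coboundary} identifies the coboundaries.

\item \emph{Naturality.}

A morphism $f:\cM'\to\cM$ has a tangent map $f_*:\cL'\to f^*\cL$, given by $(X,v)\mapsto(X\circ f^*,v)$. It is a cochain map because $s'$ and $s$ are $f$-related, and it preserves $L$-components. The resulting pullback of tensors sends $\xi T$ to $(f^*\xi)T$ and $d\xi\otimes_jT'$ to $d(f^*\xi)\otimes_jT'$. By~\eqref{generators}, it composes symbols with $f_1$. Since $\eta f_1=\eta'$, the $1$-cocycle on $\cA$ is unchanged.\qedhere
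\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{Thm1}}
Fix a model $\cM$. By Lemma~\ref{comparison}, the cohomology does not depend on the resolution $\cP$. Applied to the two resolutions $\cL$ and $\cP$, the same lemma gives the isomorphisms $\Phi^n_m$ and their compatibility with products.

Let $\cM'$ be another model, and choose $f:\cM'\to\cM$ by Proposition~\ref{lifting}. Then $f^*\cP=\cO'[P]$ is a resolution of $\cB$ over $\cM'$. On graded pieces, the map
\[
f^*:\ \fT^n_m(\cP)\to\fT^n_m(f^*\cP)
\]
is precomposition with $S^pf_1$. The map $f_1$ is a homotopy equivalence, since it compares two projective resolutions of $\cA$. Hence $f^*$ is a quasi-isomorphism. It commutes with all the operations in Lemma~\ref{comparison}(3). For any resolution $\cP'$ over $\cM'$, we thus obtain an isomorphism $\Ha^\bullet(\fT^n_m(\cP))\cong\Ha^\bullet(\fT^n_m(\cP'))$.

We check that it is independent of $f$. Let $G$ be a homotopy from $f^0$ to $f^1$. The DG modules $G^*\cP$ and $\cO'[P'\otimes_\K\Lambda]$ both map to $\cO'[\cB\otimes_\K\Lambda]$, with quasi-isomorphic reductions. The proof of Lemma~\ref{comparison} applies to $\Lambda$-linear maps, with graded pieces of the form $\Hom(S^pE'\otimes W,V\otimes_\K\Lambda)$. It gives a $\Lambda$-linear homotopy equivalence between these two modules, compatible up to homotopy with the maps to $\cO'[\cB\otimes_\K\Lambda]$. We obtain a cochain map
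\[
\fT^n_m(\cP)\longrightarrow\Hom_{\cO'}\bigl(\cP'^{\otimes m},\cO'[P'^{\otimes n}\otimes_\K\Lambda]\bigr).
\]
Its evaluations at $t=0$ and $t=1$ induce the isomorphisms defined by $f^0$ and $f^1$. Both evaluations are left inverse to the inclusion of constants, which is a quasi-isomorphism by Lemma~\ref{comparison}(1). So they agree in cohomology. The isomorphisms are transitive because morphisms compose. This proves (1).

For (2), take $\cP=\cL$. If $n=0$, then $\fT^0_m(\cL)=\mathcal C_m$ with $V=R$. If $n=1$, the projection $\fT^1_m(\cL)\to\mathcal C_m$, with $V=\cB$, is a quasi-isomorphism by Lemma~\ref{comparison}(1). Now apply Proposition~\ref{symbol}. The identification does not depend on the model, because $f_*:\cL'\to f^*\cL$ is the comparison map of Lemma~\ref{comparison}(2). \qed

\section{Atiyah and Todd classes}\label{Sec:classes}

\subsection{Atiyah and Todd classes of DG manifolds}
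We recall the definitions of~\cite{MSX}. Let $(\cP,D)$ be a DG vector bundle over $\cM$, and let $\tn$ be an $\cL$-connection on it. One can take, for instance, the pullback of an $L$-connection on $P$. The expression
\begin{equation}\label{DGcocycle}
\alpha^{\tn}(X,p)=D\tn_Xp-\tn_{[s,X]}p-(-1)^{|X|}\tn_XDp
\end{equation}
is $\cO$-bilinear and is a cocycle of degree one. Changing the connection by a tensor changes it by the coboundary of that tensor. Its class is the \emph{Atiyah class} $\alpha_\cP$.

If $\cM$ and $\cP$ are finite, form $\alpha_\cP^k$ by skew-symmetrizing in the $\cL$-slots and composing in $\End\cP$. Then put
\begin{equation}\label{Todd}
c_k(\cP)=\frac1{k!}\Bigl(\frac{i}{2\pi}\Bigr)^k\str(\alpha_\cP^k),\qquad
\Td_\cP=\Ber\Bigl(\frac{\alpha_\cP}{1-e^{-\alpha_\cP}}\Bigr)=\exp\sum_{k\geq1}b_k\str(\alpha_\cP^k).
\end{equation}
Here $\sum b_kx^k=\log\frac{x}{1-e^{-x}}$, so that $b_1=\frac12$. For $c_k$ we complexify if necessary. When $L=T_\K M$ and $\cP=\cL$, these are the classes of the DG manifold $\cM$.

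\subsection{Atiyah and Todd classes of the pair $(L,\cA)$}
The triple~\eqref{paircocycle} is a $1$-cocycle for $m=2$ and $V=\cB$. This can be checked directly, and it also follows from Lemma~\ref{mainlemma} below and Proposition~\ref{symbol}. Replacing $\nabla$ by $\nabla+T$ adds to it the coboundary of $\overline T\in C_2$. Its class
\[
\alpha_\cB\in\HH^1(\cA,\TT^1_2\cB)
\]
is therefore independent of $\nabla$. We call it the \emph{Atiyah class of the pair}.

\begin{lemma}\label{finite}
If $\cA$ has a geometric resolution, then it has a finite model.
\end{lemma}

\begin{proof}
Let~\eqref{resolution} be a geometric resolution, and let $d=\max(\dim M,1)$. The fibre at $x\in M$ of the complex of vector bundles $N$ computes $\operatorname{Tor}^R(\cB,\K_x)$. Over the ring of germs at $x$, which is a localization of $R$, the Koszul complex of a coordinate system resolves $\K_x$. So every fibre of $N$ is exact at $E^{-d-1}$.

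The ranks of the maps entering and leaving $E^{-d-1}$ are lower semicontinuous and have constant sum. They are therefore constant. Replace $E^{-d}$ by the vector bundle $E^{-d}/\partial E^{-d-1}$, discard the lower terms, and apply Proposition~\ref{existence}.
\end{proof}

In this situation, choose a finite model and a finite resolution $\cP$ of $\cB$. Represent $\alpha_\cB$ in $\fT^1_2(\cP)$ and apply the formulas~\eqref{Todd} to it. This defines
\[
c_k(\cB)\in\HH^k(\cA,\wedge^k\cB^\vee),\qquad\Td_\cB\in\prod_{k\geq0}\HH^k(\cA,\wedge^k\cB^\vee).
\]
The canonical isomorphisms preserve $\alpha_\cB$, products and supertraces. So these classes depend only on the pair.

\begin{remark}\label{regular}
Let $\cA=\Gamma(A)$ for a subbundle $A$, and put $B=L/A$. Then $A[1]$ is a model and $\cO[\cB]$ is its own resolution. Hence $\HH^\bullet$ is the Chevalley--Eilenberg cohomology of $A$. By~\eqref{generators}, a Chevalley--Eilenberg $1$-cocycle $\omega$ corresponds to $(\gamma,\sigma)=(\omega,0)$.

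Choose $\nabla$ preserving $A$ and inducing on $B$ an extension of the Bott connection, with curvature $R^B$. Then $\sigma^\nabla=0$ and $\gamma^\nabla(a)(u,v)=R^B(a,u)\bar v$. Thus $\alpha_\cB$, $c_k(\cB)$ and $\Td_\cB$ are the classes of the Lie pair $(L,A)$ defined in~\cite{CSX}.
\end{remark}

\subsection{Connections}
Let $\cM$ be any DG manifold over the pair, not necessarily a model, and let $\tn$ be an $\cL$-connection on $\cL$. A degree zero section has zero $L$-component exactly when it lies in $I\cL$. So, for $X,Y$ of degree zero with $L$-components $u,v$, the $L$-component of $\tn_XY$ depends only on $u$ and $v$. This defines an $L$-connection $\nabla_uv$ on $L$. Every $L$-connection on $L$ arises in this way: extend it to $N$ and pull back.

\begin{lemma}\label{mainlemma}
Let $\bar\alpha$ be the composite of $\alpha^{\tn}$ with $\cL\to\cO[\cB]$. Its symbol is $(\gamma^\nabla,\sigma^\nabla)\circ\eta$.
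\end{lemma}

\begin{proof}
Let $e\in E^{-1}$ and $a=\eta(e)$. Let $X,Y$ be degree zero sections with $L$-components $u,v$. Write $\overline\nabla$ for the composite of $\tn$ with the projection, so that $\bar\alpha=\Lie_s\overline\nabla$.

The Lie derivative of a connection is a tensor. Hence $\Lie_{\hat e}\overline\nabla$ is an element of $\mathcal C_2$ of degree $-1$, and so it vanishes. By~\eqref{Cartan},
\[
\Lie_{\hat e}\bar\alpha=\Lie_{\ell_e}\overline\nabla.
\]
Taking $L$-components is a Lie algebra morphism on degree zero sections. So the value of this tensor at $(X,Y)$ is $\gamma^\nabla(a)(u,v)$.

Next, by~\eqref{DGcocycle},
\[
\alpha^{\tn}(X,\hat e)=[s,\tn_X\hat e]-\tn_{[s,X]}\hat e-\tn_X\ell_e.
\]
The first term lies in $\cK$, because $\tn_X\hat e$ has negative degree. The second lies in $I\cL$ and has degree zero, so it lies in $\cK$ too. With the Koszul sign,
\[
(\iota^2_{\hat e}\bar\alpha)(X)=-\bar\alpha(X,\hat e)=\overline{\nabla_ua}.
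\]

Finally,
\[
\alpha^{\tn}(\hat e,Y)=[s,\tn_{\hat e}Y]-\tn_{\ell_e}Y+\tn_{\hat e}[s,Y].
\]
Again the first term lies in $\cK$. The operator $\tn_{\hat e}-[\hat e,-]$ is $\cO$-linear, and $[s,Y]\in I\cL$. So the last term is congruent to $[\hat e,[s,Y]]$ modulo $\cK$, and hence to $[\ell_e,Y]$ by~\eqref{Jacobi}. Therefore
\[
(\iota^1_{\hat e}\bar\alpha)(Y)=-\bar\alpha(\hat e,Y)=\overline{\nabla_av-[a,v]}.\qedhere
\]
\end{proof}

For $\cM=A[1]$, with $A$ an arbitrary Lie algebroid, the lemma says that the Atiyah cocycle of $A[1]$ projects onto that of its characteristic singular foliation. For regular $A$, the corresponding statement on classes is due to Xiang~\cite{Xiang}.

\subsection{Proof of Theorem~\ref{Thm2}}
\subsubsection{Atiyah classes}
Under the identification of Theorem~\ref{Thm1}(2), the class $\Phi^1_2(\alpha_\cL)$ is represented by the symbol of $\bar\alpha$, descended to $\cA$. By Lemma~\ref{mainlemma}, this is $(\gamma^\nabla,\sigma^\nabla)$. Hence $\Phi^1_2(\alpha_\cL)=\alpha_\cB$.

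\subsubsection{Scalar Atiyah classes}
A finite model exists by Lemma~\ref{finite}. For any finite model, $\cL$ is a finite resolution of $\cB$. Writing $\Phi$ for all the maps $\Phi^n_m$, Lemma~\ref{comparison}(3) gives
\[
\Phi(\str\alpha_\cL^k)=\str\bigl(\Phi(\alpha_\cL)^k\bigr)=\str\alpha_\cB^k.
\]
Thus $\Phi(c_k(\cL))=c_k(\cB)$.

\subsubsection{Todd classes}
By~\eqref{Todd}, each component of the Todd class is a universal polynomial in these supertraces. Since $\Phi$ is multiplicative, $\Phi(\Td_\cL)=\Td_\cB$. \qed

\subsection{Proof of Theorem~\ref{Thm3}}
\subsubsection{Vanishing of the Atiyah class}
We first treat an arbitrary pair.

\begin{proposition}\label{meaning}
The class $\alpha_\cB$ vanishes if and only if the Bott action extends to an $L$-connection on the module $\cB$ whose curvature vanishes on $\cA\times\Gamma(L)$.
\end{proposition}

\begin{proof}
Every element of $\Hom(\Gamma(L)^{\otimes2},\cB)$ lifts to a tensor with values in $\Gamma(L)$. Hence $\alpha_\cB=0$ if and only if~\eqref{paircocycle} vanishes for some $\nabla$. For the same reason, every $L$-connection on $\cB$ is induced by one on $L$.

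Now $\sigma^\nabla_2=0$ says that $\nabla$ preserves $\cA$, and so descends to $\cB$. Then $\sigma^\nabla_1=0$ says that it extends the Bott action, and $\gamma^\nabla=0$ is the curvature condition.
\end{proof}

Let $\cF$ be a singular foliation with vanishing Atiyah class. Then some linear connection $\nabla$ on $T_\K M$ preserves $\cF$. Local generators $X_1,\dots,X_r$ of $\cF$ satisfy $\nabla X_i=\sum_j\theta_{ij}\otimes X_j$ for suitable local $1$-forms $\theta_{ij}$. Along a path, and in a parallel frame, this is a linear system of ordinary differential equations. So the span of the $X_i$ is parallel. It follows that the values of $\cF$ form a subbundle $F$, and that $\cF=\Gamma(F)$. By Remark~\ref{regular}, the Molino class of $F$ vanishes. The converse follows from the same remark.

Now let $A$ be a Lie algebroid whose DG manifold $A[1]$ has vanishing Atiyah class. It is a DG manifold over $(T_\K M,\cF)$, where $\cF$ is the image of the anchor and $\eta$ is onto $\cF$. Choose $\tn$ with $\alpha^{\tn}=0$. By Lemma~\ref{mainlemma}, the cocycle $(\gamma^\nabla,\sigma^\nabla)$ of $\cF$ is zero. So $\cF$ is regular. This proves (1).

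\subsubsection{A foliation without a Todd class}
Equation~\eqref{C0} shows that a $1$-cocycle is local: if $a$ vanishes near a point, so do $\gamma(a)$ and $\sigma_j(a)$. Hence $1$-cocycles of a singular foliation, and their classes, restrict to open subsets.

Let $(\theta,y,z)$ be coordinates on $M=S^1\times\R^2$. Choose a smooth function $\chi(y)$ which is zero for $y\leq0$ and positive for $y>0$. Put
\[
X=\partial_\theta+yz\,\partial_z,\qquad Y=\chi(y)\,\partial_z.
\]
Since $[X,Y]=-yY$, these fields generate a singular foliation $\cF$. It is regular on each of the open sets $U_\pm=\{\pm y>0\}$. Let $U=U_+\cup U_-$.

Let $(\gamma,\sigma)$ be a $1$-cocycle with $m=1$ and $V=R$, defined on $M$ or on $U_\pm$. Set
\[
J(y)=\int_0^{2\pi}\gamma(X)(\partial_y)\big|_{(\theta,y,0)}\,d\theta.
\]
Along $z=0$ we have $X=\partial_\theta$ and $[X,\partial_y]=-z\partial_z=0$. For the coboundary of a $1$-form $\beta$, the integrand is therefore $\partial_\theta(\beta(\partial_y))$, and $J=0$. So $J$ depends only on the cohomology class. We compute it for the trace of the Molino class, which is twice the degree one part of the Todd class.

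On $U_+$, the normal bundle has the Bott-flat frame $\partial_y$. The Molino class vanishes, and $J=0$.

On $U_-$, the normal bundle has the frame $(\partial_y,\partial_z)$, and
\[
X\cdot\partial_y=-z\partial_z,\qquad X\cdot\partial_z=-y\partial_z.
\]
Extend the Bott connection by declaring this frame parallel in the directions $\partial_y$ and $\partial_z$. The trace of the connection form is $-y\,d\theta$, so the trace of the curvature is $d\theta\wedge dy$. Its value on $(X,\partial_y)$ is $1$, and $J=2\pi$.

For a cocycle defined on all of $M$, the function $J$ is continuous at $y=0$. So no such cocycle restricts to both classes. This proves (2). \qed

\begin{remark}
Local finite generation is needed in Theorem~\ref{Thm3}(1). Let $\cA$ consist of the vector fields on $\R$ that are flat at the origin. The standard connection satisfies the conditions of Proposition~\ref{meaning}, so $\alpha_\cB=0$, although $\cA$ is not regular.
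\end{remark}

\section{Application to holomorphic foliations}

We keep the notation of Theorem~\ref{Thm4}, and use two classical facts. The sheaf $\mathscr C^\infty_X$ is flat over the sheaves of holomorphic and of real analytic functions~\cite{Malgrange}. On a compact complex manifold, every coherent sheaf has a finite resolution by real analytic vector bundles, after extension of scalars to real analytic functions~\cite{AH}.

The Bott module of $\cF$ is $\cB=\Gamma(\mathscr C^\infty_X\otimes_{\mathscr O_X}\sN)$, and $T_X^{0,1}$ acts on it by $\bar\partial$. Thus $\cM'=T_X^{0,1}[1]$ is a DG manifold over $(T_\C X,\cF)$, and $\cO'[\cB]$ is the Dolbeault complex of $\sN$.

A finite resolution $\cP$ of $\cB$ over $\cM'$ is a resolution of $\sN$ by an antiholomorphic superconnection~\cite{Block,BSW}. The Chern character and the Todd class of $\sN$ in Hodge cohomology are the classes~\eqref{Todd} of such a $\cP$. Here we use the isomorphism $\Ha^k(\Omega^k(\cM'))\cong\Ha^k(X,\Omega^k_X)$, which is Theorem~\ref{Thm1} for the subbundle $T_X^{0,1}$.

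These classes do not depend on $\cP$. Indeed, let $\phi:\cP\to\cP'$ be the equivalence of Lemma~\ref{comparison}. Then $\alpha^{\tn'}\phi-\phi\,\alpha^{\tn}$ is the coboundary of the tensor $\tn'\phi-\phi\tn$, and supertraces are preserved.

They are also the usual classes when $\sN$ has a finite resolution by holomorphic vector bundles $V_i$, for instance when $X$ is projective. In that case take $\cP=\Omega^{0,\bullet}(V_\bullet)$, and pull back connections on the $V_i$ that extend $\bar\partial$. The Atiyah cocycle is triangular, and its diagonal entries are the $(1,1)$-curvatures of the $V_i$. Hence $\Td_\cP=\prod_i\Td(V_i)^{(-1)^i}$, and the Chern character is the corresponding alternating sum.

\begin{proof}[Proof of Theorem~\ref{Thm4}]
By the two facts above, $\cB$ has a finite resolution by finitely generated projective modules. By Schanuel's lemma, so does $\cF=\ker(\Gamma(T_\C X)\to\cB)$. Lemma~\ref{finite} gives a finite model $\cM$. Proposition~\ref{lifting} gives $f:\cM'\to\cM$, unique up to homotopy.

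The tangent bundle $\cL$ of $\cM$ is a finite resolution of $\cB$ over $\cM$. So $f^*\cL$ is a finite resolution of $\cB$ over $\cM'$. The Atiyah cocycle of a pulled back connection is the pullback of the Atiyah cocycle. Therefore
\[
f^*c_k(\cL)=c_k(f^*\cL),\qquad f^*\Td_\cL=\Td_{f^*\cL},
\]
and the right-hand sides are the classes of $\sN$.
\end{proof}

\begin{remark}
For a regular foliation, $c_k(\cB)$ vanishes when $k$ exceeds the corank. This fails in the singular case. Let $X=\C P^2$, with hyperplane class $h$, and let $\sF\cong\mathscr O(r)$. The generic corank of $\cF$ is one, but
\[
\operatorname{ch}_2(\sN)=\tfrac12(3-r^2)h^2\neq0.
\]
By Theorems~\ref{Thm2} and~\ref{Thm4}, $c_2(\cB)\neq0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Atiyah} M.~F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. \textbf{85} (1957).

\bibitem{AH} M.~F. Atiyah and F.~Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology \textbf{1} (1962).

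\bibitem{BSSX} R.~Bandiera, S.~Seol, M.~Sti\'enon and P.~Xu, \emph{Kapranov $L_\infty[1]$ algebras}, arXiv:2509.26341.

\bibitem{BL} P.~Batakidis and S.~Lavau, \emph{Atiyah classes of Lie algebroid homotopy modules}, arXiv:2406.05204.

\bibitem{BSW} J.-M. Bismut, S.~Shen and Z.~Wei, \emph{Coherent sheaves, superconnections, and Riemann--Roch--Grothendieck}, Progr. Math. \textbf{347}, Birkh\"auser, 2023.

\bibitem{Block} J.~Block, \emph{Duality and equivalence of module categories in noncommutative geometry}, CRM Proc. Lecture Notes \textbf{50}, Amer. Math. Soc., 2010.

\bibitem{BC} H.~Bursztyn and A.~Cabrera, \emph{Multiplicative forms at the infinitesimal level}, Math. Ann. \textbf{353} (2012).

\bibitem{CSX} Z.~Chen, M.~Sti\'enon and P.~Xu, \emph{From Atiyah classes to homotopy Leibniz algebras}, Comm. Math. Phys. \textbf{341} (2016).

\bibitem{CXX} Z.~Chen, M.~Xiang and P.~Xu, \emph{Atiyah and Todd classes arising from integrable distributions}, J. Geom. Phys. \textbf{136} (2019); arXiv:1711.11253.

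\bibitem{CSS} M.~Crainic, M.~A. Salazar and I.~Struchiner, \emph{Multiplicative forms and Spencer operators}, Math. Z. \textbf{279} (2015).

\bibitem{LLS} C.~Laurent-Gengoux, S.~Lavau and T.~Strobl, \emph{The universal Lie $\infty$-algebroid of a singular foliation}, Doc. Math. \textbf{25} (2020).

\bibitem{LL} C.~Laurent-Gengoux and R.~Louis, \emph{Lie--Rinehart algebras $\simeq$ acyclic Lie $\infty$-algebroids}, J. Algebra \textbf{594} (2022).

\bibitem{Lavau} S.~Lavau, \emph{The modular class of a singular foliation}, J. Geom. Phys. \textbf{192} (2023).

\bibitem{Liao} H.-Y. Liao, \emph{Atiyah classes and Todd classes of pullback dg Lie algebroids associated with Lie pairs}, Comm. Math. Phys. \textbf{404} (2023); arXiv:2211.03273.

\bibitem{LSX} H.-Y. Liao, M.~Sti\'enon and P.~Xu, \emph{Formality theorem for differential graded manifolds}, C. R. Math. Acad. Sci. Paris \textbf{356} (2018).

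\bibitem{Malgrange} B.~Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.

\bibitem{MSX} R.~A. Mehta, M.~Sti\'enon and P.~Xu, \emph{The Atiyah class of a dg-vector bundle}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015).

\bibitem{Molino} P.~Molino, \emph{Classe d'Atiyah d'un feuilletage et connexions transverses projetables}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{272} (1971).

\bibitem{PSV} F.~Pugliese, G.~Sparano and L.~Vitagliano, \emph{Multiplicative connections and their Lie theory}, arXiv:2011.04597.

\bibitem{Seol1} S.~Seol, \emph{The Atiyah class of DG manifolds of amplitude $+1$}, arXiv:2312.16622.

\bibitem{Seol2} S.~Seol, \emph{Atiyah class of DG manifolds of positive amplitude}, arXiv:2510.25308.

\bibitem{SVX} M.~Sti\'enon, L.~Vitagliano and P.~Xu, \emph{$A_\infty$-algebras from Lie pairs}, arXiv:2210.16769.

\bibitem{Xiang} M.~Xiang, \emph{Atiyah and Todd classes of regular Lie algebroids}, arXiv:2110.04720.

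\bibitem{Zeng} Q.~Zeng, \emph{Derived Lie $\infty$-groupoids and algebroids in higher differential geometry}, arXiv:2210.05856.

\end{thebibliography}

\end{document}
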